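\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Th}{\operatorname{Th}}

\title{Undecidability in the algebra of the Stone--\v{C}ech compactification and third order arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the decision problem for the first order theory of the ultrafilter semigroup $(\beta\N,+)$ and find its exact complexity. The theory is undecidable, and it is computably isomorphic to true third order arithmetic. In fact, third order arithmetic can be interpreted without parameters in $\beta S$ whenever $S$ is a countably infinite group or a countably infinite cancellative commutative semigroup. The interpretation uses the semigroup operation alone. Consequently, there is a first order sentence about addition that holds in $\beta\N$ if and only if the Continuum Hypothesis is true.

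The main tool is a principle that codes sequences of closed sets of ultrafilters by divisibility relations.
\end{abstract}

\section{Introduction}

Addition on $\N=\{1,2,\ldots\}$ extends to an associative operation on the space $\beta\N$ of ultrafilters, and the resulting semigroup is a basic tool of Ramsey theory. Galvin and Glazer deduced Hindman's finite sums theorem from the solvability of $p+p=p$ in $\beta\N$ (see \cite[Chapter 5]{HS}), and van der Waerden's theorem can be deduced from the properties of minimal idempotents \cite{BFHK}.

These applications led to an extensive study of the semigroup itself. Hindman and Pym \cite{HP} found large free groups in $\beta\N$. Zelenyuk \cite{Z1} proved that it has no nontrivial finite subgroup, and more than twenty years later \cite{Z2} he settled the long-standing question of whether there is a $p\in\beta\N$ with
\begin{equation}\label{OrderTwo}
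p\neq p+p=p+p+p.
\end{equation}
Other results have been obtained with the help of additional axioms. For instance, under Martin's Axiom there are idempotents of $\beta\N$ that can be written as sums only in trivial ways \cite{HPS}.

Many such statements are first order sentences in the language of semigroups. This raises two problems. Is there an algorithm that decides which of these sentences hold in $(\beta\N,+)$? And do the axioms of ZFC settle all of them? The obvious substructures do not answer either question. The center of $\beta\N$ is $(\N,+)$, whose theory is decidable. Free semigroups have undecidable theories by a theorem of Quine \cite{Quine}, but containing a free semigroup is much weaker than defining one. Saveliev and Shelah \cite{SS} showed that ultrafilter extensions of general structures need not preserve elementary equivalence, but we know of no earlier treatment of the decision problem for $\beta\N$.

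We answer both questions in the negative, and we determine how complicated the theory is. Since an ultrafilter is a set of sets of integers, every sentence about $\beta\N$ is a sentence of third order arithmetic. Our main result, Theorem \ref{Main}, is the converse: the standard model of third order arithmetic can be interpreted in $(\beta\N,+)$ without parameters. Thus the Continuum Hypothesis and the existence of P-points are each equivalent to a first order property of the addition of ultrafilters. The theorem is proved in ZFC. It also applies to $(\beta\N,\cdot)$ and to $\beta G$ for every countably infinite group $G$, and it passes to the remainder $\beta\N\setminus\N$. Results of the same kind for other structures include those of Shelah \cite{Shelah} on infinite symmetric groups and of Simpson \cite{Simpson} on the Turing degrees. We do not settle the decision problem for existential sentences such as \eqref{OrderTwo}.

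The proof has two parts. We first show that the finite products of irreducible right cancellable ultrafilters form a definable set. This yields the natural numbers by a coding in the spirit of \cite{Quine}. We then code closed sets of ultrafilters by single elements of the semigroup. This yields arbitrary sets of real numbers. The use of closed sets to interpret arithmetic goes back to \cite{Grz,HJRT}, where the closed sets are part of the given structure; here they have to be recovered from the algebra. Sparse sequences, compact semigroups defined by their finite products, and the comparability of principal left ideals are standard tools from \cite{HS}.

Section 2 contains the background that we need on ultrafilters and on interpretations. In Section 3 we prove the definability of finite products as Theorem \ref{Words} and the coding principle as Theorem \ref{Coding}. Section 4 derives the main results from these, and Section 5 lists some remaining problems.

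\section{Preliminaries}

\subsection{The Stone--\v{C}ech compactification of a semigroup}

From now on semigroups are written multiplicatively. For a discrete set $S$, we let $\beta S$ be the space of ultrafilters on $S$. We identify $S$ with the set of principal ultrafilters and put $S^*=\beta S\setminus S$. For $A\subseteq S$ we identify $\beta A$ with the clopen set $\overline{A}=\{p\in\beta S\mid A\in p\}$. A property holds for \textbf{$p$-most} $s$ if the set of $s$ having it belongs to $p$. A map between discrete sets and its continuous extension to their compactifications are denoted by the same symbol.

If $S$ is a semigroup, then so is $\beta S$, with
\[
A\in pq\quad\text{if and only if}\quad \{t\in S\mid st\in A\}\in q\ \text{ for $p$-most } s.
\]
The map $x\mapsto xq$ is continuous for every $q\in\beta S$, and $x\mapsto sx$ is continuous for every $s\in S$. We will use the following facts.

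\begin{theorem}[{\cite[Theorem 3.40, Corollary 2.6, Theorems 4.36 and 6.54]{HS}}]\label{Facts}\
\begin{enumerate}[(i)]
\item If $A,B\subseteq\beta S$ are countable and $\overline{A}\cap\overline{B}\neq\emptyset$, then $A\cap\overline{B}\neq\emptyset$ or $\overline{A}\cap B\neq\emptyset$.
\item Every nonempty closed subsemigroup of $\beta S$ has a minimal left ideal.
\item If $S$ is infinite and cancellative, then $S^*$ is a two-sided ideal of $\beta S$.
\item If $S$ is cancellative, then the center of $\beta S$ is the center of $S$.
\end{enumerate}
\end{theorem}

\subsection{Interpretations and third order arithmetic}

The \textbf{standard model of third order arithmetic} is the three-sorted structure
\[
\mathcal{N}_3=\big(\N,\ \Pow(\N),\ \Pow(\Pow(\N));\ +,\ \cdot,\ \in\big).
\]
We write $\Th(\mathcal{A})$ for the set of first order sentences that are true in a structure $\mathcal{A}$. Semigroups are always considered in the language with one binary operation, and \textbf{definable} always means first order definable without parameters.

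A structure $\mathcal{A}$ \textbf{interprets} $\mathcal{B}$ if each sort of $\mathcal{B}$ is the image of a definable set of tuples from $\mathcal{A}$, in such a way that the preimages of equality, of the basic relations, and of the graphs of the basic operations are definable. Interpretations can be composed. An interpretation gives a computable injection $\varphi\mapsto\varphi'$ on sentences, depending only on the defining formulas, such that $\mathcal{B}\models\varphi$ if and only if $\mathcal{A}\models\varphi'$ (see \cite[Section 5.3]{Hodges}).

\subsection{Adjoining units}

We call a countably infinite semigroup $S$ \textbf{admissible} if it is a group, or if it is cancellative and commutative. In the first case let $G=S$, and in the second let $G$ be the group of quotients of $S$. In both cases $\beta S$ is a closed subsemigroup of $\beta G$, and the center $Z(S)$ of $S$ is central in $\beta G$. We fix an admissible $S$ and put
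\[
M=\{c^{-1}p\mid c\in Z(S),\ p\in\beta S\}\subseteq\beta G.
\]
This is a monoid containing $G$ and $\beta S$. It equals $\beta G$ if $S$ is a group, and it equals $\Z\cup\N^*$ if $S=(\N,+)$. By Theorem \ref{Facts}(iii), a product $xy$ lies in $G$ only if $x,y\in G$. In particular, $G$ is the group of units of $M$.

\begin{lemma}\label{Localization}
The semigroup $\beta S$ interprets $M$, by formulas that do not depend on $S$.
\end{lemma}

\begin{proof}
The set $Z(S)$ is definable in $\beta S$ by Theorem \ref{Facts}(iv). Represent $c^{-1}p$ by the pair $(c,p)$. Then $(c,p)$ and $(d,q)$ represent the same element if and only if $dp=cq$, and $(cd,pq)$ represents their product.
\end{proof}

For $p,q\in M$ we say that $p$ is a \textbf{suffix} of $q$, and write $p\preceq q$, if $q\in Mp$. This is a definable preorder. The next lemma is well known (cf.\ \cite[Chapter 6]{HS}). It shows that any two suffixes of a given element are comparable.

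\begin{lemma}\label{Comparable}
If $Mp\cap Mq\neq\emptyset$, then $p\preceq q$ or $q\preceq p$.
\end{lemma}

\begin{proof}
We have $Mp=\bigcup_{g\in G}g(\beta S)p$, and $g(\beta S)p$ is the closure of the countable set $gSp$. Hence $\overline{gSp}\cap\overline{hSq}\neq\emptyset$ for some $g,h\in G$. By Theorem \ref{Facts}(i) and symmetry, we may assume that $gsp\in\overline{hSq}\subseteq Mq$ for some $s\in S$. Since $gs$ is a unit, $p\in Mq$.
\end{proof}

\section{Factorization and coding principles for ultrafilters}

\begin{definition}
An element $a\in M\setminus G$ is a \textbf{letter} if it is not a product of two elements of $M\setminus G$, and $xa=ya$ implies $x=y$ for all $x,y\in M$. The \textbf{associates} of a letter $a$ are the elements $gah$ with $g,h\in G$; they are again letters. We write $[a]$ for the set of associates of $a$, and $\mathcal{L}$ for the set of all these classes. A \textbf{word} is a unit or a finite product of letters, and $W$ denotes the monoid of words.
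\end{definition}

The set of letters and the relation of being associate are definable in $M$. We first show that words factor as they do in a free monoid, which is an analogue of Levi's lemma \cite{Levi}. Empty products are equal to $1$.

\begin{lemma}\label{Factorization}\
\begin{enumerate}[(i)]
\item If $a_1,\ldots,a_n$ are letters and $a_1\cdots a_n=xy$ with $x,y\in M$, then there are $0\le i\le n$ and $g\in G$ with $x=a_1\cdots a_ig^{-1}$ and $y=ga_{i+1}\cdots a_n$. In particular, every factor of a word is a word.
\item There is a homomorphism $\tau$ from $W$ to the free monoid on $\mathcal{L}$ that sends units to the empty string and each letter $a$ to $[a]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i) by induction on $n$. If $y$ is a unit, which is always the case when $n=0$, take $i=n$ and $g=y$. Otherwise Lemma \ref{Comparable} shows that $y\in Ma_n$, or that $a_n=uy$ for some $u\in M$. In the latter case $u$ is a unit, so in both cases $y=y'a_n$ for some $y'\in M$. Cancelling $a_n$ gives $a_1\cdots a_{n-1}=xy'$, and the inductive hypothesis applies.

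For (ii), suppose that $a_1\cdots a_n=b_1\cdots b_m$, where all the $a_i$ and $b_j$ are letters and $m,n\ge1$. Since $b_m$ is neither a unit nor a product of two non-units, (i) gives $b_m=ga_n$ and $b_1\cdots b_{m-1}=a_1\cdots a_{n-1}g^{-1}$ for some $g\in G$. Thus $m=1$ if and only if $n=1$. If $n>1$, we absorb $g^{-1}$ into $a_{n-1}$ and repeat the argument. We conclude that $m=n$ and that $[a_i]=[b_i]$ for all $i$. So $\tau(a_1\cdots a_n)=[a_1]\cdots[a_n]$ is well defined, and it is clearly multiplicative.
\end{proof}

The \textbf{length} of a word $w$ is the length of $\tau(w)$. Compactness produces many elements that end in arbitrarily long words, and the next result distinguishes these from actual words.

\begin{theorem}[Definability of words]\label{Words}
An element $w\in M$ is a word if and only if both of the following hold:
\begin{enumerate}[(i)]
\item For every $v\preceq w$, either $w\preceq v$ or there is a letter $a$ with $av\preceq w$.
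\item For every $q\in M$ there is a common suffix $u$ of $w$ and $q$ such that every common suffix of $w$ and $q$ is a suffix of $u$.
\end{enumerate}
Consequently, $W$ is definable in $M$.
\end{theorem}

\begin{proof}
Units satisfy both conditions. If $w=a_1\cdots a_n$ is a product of letters, then by Lemma \ref{Factorization} its suffixes are, up to multiplication on the left by units, the members of the finite chain $1\preceq a_n\preceq\cdots\preceq a_1\cdots a_n$. Both conditions follow.

Now suppose that $w$ satisfies (i) and (ii) and is not a word. Then $w$ is not a suffix of any word. Starting from $v=1$, condition (i) therefore produces letters $a_1,a_2,\ldots$ with
\[
v_n:=a_n\cdots a_1\preceq w\quad\text{for all }n\in\N.
\]
After multiplying each $a_n$ by a central unit, we may assume that $a_n\in\beta S$. Put
\[
L=\bigcap_{n\in\N}Mv_n,\qquad V_i=\{v_n\mid n\equiv i \bmod 2\}\quad(i=0,1).
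\]
Then $ML\subseteq L$, and comparing lengths shows that $L$ contains no word. For $m>n$ the element $v_m$ lies in the compact set $(\beta S)v_n\subseteq Mv_n$. Hence every accumulation point of the infinite set $V_i$ lies in $L$. This shows that
\begin{equation}\label{Closure}
\overline{V_i}\subseteq V_i\cup L,
\end{equation}
and that we can choose $q_i\in\overline{V_i}\cap L$.

Let $u_i$ be the element given by (ii) for $q=q_i$. Every $v_n$ is a common suffix of $w$ and $q_i$, so $u_i\in L$. The elements $u_0$ and $u_1$ are comparable, because both are suffixes of $w$. Taking the smaller one, we obtain $u\in L$ that is a suffix of both $q_0$ and $q_1$.

Fix $i\in\{0,1\}$. For some $g\in G$ we have $q_i\in\overline{gSu}\cap\overline{V_i}$. The set $\overline{gSu}\subseteq Mu\subseteq L$ is disjoint from $V_i$, so $gSu$ meets $\overline{V_i}$ by Theorem \ref{Facts}(i). It follows that there are $g_0,g_1\in G$ with
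\[
u\in\overline{g_0V_0}\cap\overline{g_1V_1}.
\]
A second application of Theorem \ref{Facts}(i) gives $h\in G$, $i\in\{0,1\}$ and $n\not\equiv i\bmod 2$ such that $hv_n\in\overline{V_i}$. But $hv_n$ is a word of length $n$, so it lies neither in $V_i$ nor in $L$. This contradicts \eqref{Closure}.
\end{proof}

We next construct a supply of letters. Since $G$ is countable and $S$ is infinite, we can recursively choose finite symmetric sets $F_1\subseteq F_2\subseteq\cdots$ with $1\in F_1$ and $\bigcup_iF_i=G$, together with elements $t_i\in S$, such that
\begin{equation}\label{Sparse}
t_i\notin F_iF_iF_iF_i\quad\text{and}\quad F_it_i\subseteq F_{i+1}\qquad\text{for all }i\in\N.
\end{equation}
Then $F_it_i\subseteq F_{i+1}\setminus F_i$, so the sets $F_it_i$ are pairwise disjoint and do not contain $1$.

Let $\Pi\subseteq S$ be the set of \textbf{increasing products} $t_{i_1}\cdots t_{i_r}$, where $r\ge1$ and $i_1<\cdots<i_r$. Such a product lies in $F_{i_r}t_{i_r}$, so it determines its last index. We may therefore define $\lambda:G\to\N$ by $\lambda(t_{i_1}\cdots t_{i_r})=i_r$ on $\Pi$, and by $\lambda=1$ elsewhere. For $\xi\in\N^*$, let $t_\xi\in S^*$ be the image of $\xi$ under $i\mapsto t_i$. Note that $\lambda(t_\xi)=\xi$.

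\begin{lemma}\label{SparseLemma}\
\begin{enumerate}[(i)]
\item Suppose that $y\,t_{j_1}\cdots t_{j_s}=t_{i_1}\cdots t_{i_r}$, where both index sequences are increasing and $y\in F_{j_1}$. Then $(j_1,\ldots,j_s)$ is a final segment of $(i_1,\ldots,i_r)$, and $y=t_{i_1}\cdots t_{i_{r-s}}$. In particular, an element of $\Pi$ determines its index sequence.
\item If $p\in G^*$ and $g,h\in G$ satisfy $\Pi\in p$ and $\Pi\in gph$, then $\lambda(gph)=\lambda(p)$.
\item The elements $t_\xi$ with $\xi\in\N^*$ are letters, and no two of them are associates.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{Sparse} the left side lies in $F_{j_s}t_{j_s}$. Hence the product on the right is nonempty and $i_r=j_s$. Cancel this factor and repeat.

(ii) Let $y\in\Pi$ be such that $gyh\in\Pi$, and put $i=\lambda(y)$ and $j=\lambda(gyh)$. For all but finitely many such $y$ we have $g,h\in F_i$, and it suffices to show that $i=j$ in that case. Write $y=y_0t_i$ and $gyh=y_1t_j$ with $y_0\in F_i$ and $y_1\in F_j$. If $j>i$, then $t_j=y_1^{-1}gyh$ is a product of four elements of $F_j$. If $i>j$, then $t_i=y_0^{-1}g^{-1}(y_1t_j)h^{-1}$ is a product of four elements of $F_i$. Both are excluded by \eqref{Sparse}.

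(iii) Choose $\kappa:G\to G$ with $\kappa(ft_i)=f$ whenever $f\in F_i$. For each $g\in G$ we have $\kappa(gt_i)=g$ for all large $i$, so $\kappa(gt_\xi)=g$. By continuity, $\kappa(xt_\xi)=x$ for every $x\in\beta G$. Thus $t_\xi$ is right cancellable.

Suppose that $t_\xi=xy$ with $y\in G^*$. For $x$-most $g$, the nonprincipal ultrafilter $gy$ contains $\{t_i\mid i\in\N\}$. For each such $g$ we have $y=g^{-1}t_\eta$ for some $\eta\in\N^*$, and hence $g^{-1}=\kappa(y)$. There is only one such $g$, so $x\in G$. Thus $t_\xi$ is a letter. Finally, if $t_\eta=gt_\xi h$, then $\eta=\xi$ by (ii).
\end{proof}

Partition $\N$ into infinite sets $I,J_1,J_2,\ldots$, choose $\eta_n\in J_n^*$, and put
\[
b_n=t_{\eta_n}t_{\eta_{n-1}}\cdots t_{\eta_1}\in\beta S.
\]
Thus $b_n$ is a product of $n$ letters, no two of which are associates.

\begin{theorem}[Coding principle]\label{Coding}
Let $(C_n)_{n=1}^\infty$ be a sequence of closed subsets of $I^*$. There is $z\in\beta S$ for which the sets
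\[
\rho(p)=\{n\in\N\mid z\in Mpgb_nz\text{ for some }g\in G\},\qquad p\in M\setminus G,
\]
have the following properties:
\begin{enumerate}[(i)]
\item For every $\xi\in I^*$ we have $\rho(t_\xi)=\{n\mid\xi\in C_n\}$.
\item If $p\in M\setminus G$ and $|\rho(p)|\ge2$, then $\rho(p)=\{n\mid\xi\in C_n\}$ for some $\xi\in I^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $D_n=C_n\cup J_{n+1}^*$, a closed subset of $\beta\N$. A \textbf{rule} is a sequence $\mathbf{B}=(B_n)_{n=1}^\infty$ of subsets of $\N$ with $D_n\subseteq\overline{B_n}$ for all $n$. Since $D_n$ is closed, an ultrafilter lies in $D_n$ if and only if it contains $B_n$ for every rule $\mathbf{B}$.

For a rule $\mathbf{B}$ and $k\in\N$, let $Y(\mathbf{B},k)$ be the set of increasing products $t_{i_1}\cdots t_{i_r}$ such that
\[
i_1>k,\qquad i_1\in I,\qquad\text{and}\qquad i_{s-1}\in B_n\ \text{ whenever $s\ge 2$ and } i_s\in J_n.
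\]
Let
\[
H=\bigcap_{\mathbf{B},k}\overline{Y(\mathbf{B},k)}\subseteq\beta S.
\]
This closed set contains $t_\xi$ for every $\xi\in I^*$. It is a subsemigroup, because $y\,Y(\mathbf{B},\lambda(y))\subseteq Y(\mathbf{B},k)$ for all $y\in Y(\mathbf{B},k)$. Using Theorem \ref{Facts}(ii), choose $z$ in a minimal left ideal of $H$. For $h\in H$, the set $Hhz$ is a left ideal of $H$ contained in that minimal left ideal, so
\begin{equation}\label{Minimal}
z\in Hhz\quad\text{for all }h\in H.
\end{equation}

We claim that for $h\in M$ and $n\in\N$ the following are equivalent:
\[
\text{(a) } h\in H\text{ and }\lambda(h)\in D_n;\qquad\text{(b) } hb_n\in H;\qquad\text{(c) } hb_nz\in H.
\]

Assume (a), and fix $\mathbf{B}$ and $k$. For $h$-most $y$ we have $y\in Y(\mathbf{B},k)$ and $\lambda(y)\in B_n$. For such $y$ and all large $j\in J_n$, we have $yt_j\in Y(\mathbf{B},k)$ and $\lambda(yt_j)=j$. Hence $ht_{\eta_n}\in H$ and $\lambda(ht_{\eta_n})=\eta_n$. If $n\ge2$, then $\eta_n\in D_{n-1}$, so $ht_{\eta_n}$ satisfies (a) with $n-1$ in place of $n$. Repeating the argument gives (b). Since $H$ is a semigroup, (b) implies (c).

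Assume (c), and again fix $\mathbf{B}$ and $k$. For $m\in\N$, let $E_m$ be the set of increasing products whose first index belongs to $J_n$ and exceeds $m$. Each of $t_{\eta_n},\ldots,t_{\eta_1},z$ contains the set of increasing products with first index beyond any given bound, and $J_n\in\eta_n$. It follows that $E_m\in b_nz$ for all $m$. For $h$-most $y\in G$ we have $y^{-1}Y(\mathbf{B},k)\in b_nz$. Given such a $y$, choose $m$ with $y\in F_m$, and then choose $y'\in E_m$ with $yy'\in Y(\mathbf{B},k)$.

By Lemma \ref{SparseLemma}(i), the index sequence of $yy'$ ends with that of $y'$, and $y$ is the product over the remaining initial segment. This segment is nonempty, because the first index of $yy'$ is in $I$ and the first index of $y'$ is in $J_n$. Therefore $y\in Y(\mathbf{B},k)$ and $\lambda(y)\in B_n$. As $\mathbf{B}$ and $k$ were arbitrary, (a) holds, and the claim is proved.

Now fix $p\in M\setminus G$, and let $H_p=H\cap MpG$. Then
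\begin{equation}\label{Rho}
n\in\rho(p)\quad\text{if and only if}\quad\lambda(h)\in D_n\text{ for some }h\in H_p.
\end{equation}
Indeed, if $z=xpgb_nz$, then $h=xpg$ satisfies (c), and hence (a). Conversely, if $h=xpg$ satisfies (a), then (b) and \eqref{Minimal} give $z\in Hhb_nz\subseteq Mpgb_nz$.

We next check that $\lambda$ is constant on $H_p$. Let $xpg$ and $x'pg'$ belong to $H$. Then $\Pi\in fpg$ for $x$-most $f\in G$, and $\Pi\in f'pg'$ for $x'$-most $f'\in G$. For any such $f$ and $f'$, Lemma \ref{SparseLemma}(ii) gives $\lambda(fpg)=\lambda(f'pg')$. Letting $f$ tend to $x$ and $f'$ tend to $x'$, we obtain $\lambda(xpg)=\lambda(x'pg')$.

By \eqref{Rho}, either $\rho(p)=\emptyset$, or $\rho(p)=\{n\mid\xi\in D_n\}$, where $\xi$ is the value of $\lambda$ on $H_p$. If $\xi\in I^*$, then this set is $\{n\mid\xi\in C_n\}$. If $\xi\notin I^*$, then it has at most one element, since the sets $J_n^*$ are pairwise disjoint. This proves (ii). For (i), note that if $p=t_\xi$ with $\xi\in I^*$, then $p\in H_p$ and $\lambda(p)=\xi$.
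\end{proof}

\section{Reduction from third order arithmetic}

\begin{theorem}\label{Main}
For every admissible semigroup $S$, the semigroup $\beta S$ interprets $\mathcal{N}_3$. The interpretation has no parameters, and its formulas do not depend on $S$.
\end{theorem}

\begin{proof}
By Lemma \ref{Localization}, it is enough to interpret $\mathcal{N}_3$ in $M$.

We begin with the sort $\N$. The set $\mathcal{L}$ is the quotient of a definable set by a definable equivalence relation, and it is infinite by Lemma \ref{SparseLemma}(iii). For a word $t$ and a letter $c$, put
\[
R_{t,c}=\{(\alpha_1,\alpha_2,\alpha_3)\in\mathcal{L}^3\mid [c]\alpha_1\alpha_2\alpha_3\text{ occurs as a consecutive block in }\tau(t)\}.
\]
By Lemma \ref{Factorization}, a triple lies in $R_{t,c}$ if and only if $t\in Mc'a_1a_2a_3M$ for some $c'\in[c]$ and $a_i\in\alpha_i$. So membership in $R_{t,c}$ is definable, and by Theorem \ref{Words} so is the set of pairs $(t,c)$.

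Each $R_{t,c}$ is finite. Conversely, let $R\subseteq\mathcal{L}^3$ be finite. Choose a letter $c$ whose class appears in no triple of $R$, and let $t$ be a product of blocks $ca_1a_2a_3$, with one block for each $([a_1],[a_2],[a_3])\in R$. Then $R=R_{t,c}$. We can therefore quantify in $M$ over exactly the finite ternary relations on $\mathcal{L}$, and, by taking projections, over the finite subsets of $\mathcal{L}$ and of $\mathcal{L}^2$.

For $v\in W\setminus G$, let $\nu(v)$ be the number of distinct classes occurring in $\tau(v)$. A class $[a]$ occurs in $\tau(v)$ if and only if $v\in MaM$. The map $\nu:W\setminus G\to\N$ is onto, since $\nu(b_n)=n$. The relations
\[
\nu(v)=\nu(v'),\qquad\nu(v)+\nu(v')=\nu(v''),\qquad\nu(v)\nu(v')=\nu(v'')
\]
assert the existence of suitable finite partitions and finite bijections. For instance, the last one says that some finite ternary relation is the graph of a bijection from the product of the first two sets of classes onto the third. So all three relations are definable, and $\nu$ interprets $(\N,+,\cdot)$. We will use quantifiers over $\N$ through this interpretation.

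We now turn to the other two sorts. For $w,z,p\in M$, define
\begin{align*}
\rho_{w,z}(p)&=\{\nu(v)\mid v\in W\setminus G,\ v\preceq w,\ z\in Mpvz\},\\
r(w,z,p)&=\{n\in\N\mid n+3\in\rho_{w,z}(p)\},\\
X(w,z)&=\big\{r(w,z,p)\ \big|\ p\in M\setminus G,\ \rho_{w,z}(p)\cap\{1,2,3\}=\{1,2\}\big\}.
\end{align*}
This gives maps $r:M^3\to\Pow(\N)$ and $X:M^2\to\Pow(\Pow(\N))$. The relation $n\in r(w,z,p)$ is definable. By extensionality, so is equality between values of $r$. Hence the relation $r(w,z,p)\in X(w',z')$ is definable, and so is equality between values of $X$. It remains to show that $X$ is onto, which implies that $r$ is onto as well.

Let $w\in\beta S$ be an accumulation point of $\{b_n\mid n\in\N\}$. For each $n$, the compact set $(\beta S)b_n$ contains all $b_m$ with $m>n$, so $b_n\preceq w$. Conversely, let $v\in W\setminus G$ be a suffix of $w$, and let $m$ exceed the length of $v$. Then $v$ and $b_m$ are comparable, so $v\preceq b_m$. By Lemma \ref{Factorization}, $v=gb_n$ for some $g\in G$ and $n\in\N$, and then $\nu(v)=n$. For this choice of $w$ we therefore have
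\[
\rho_{w,z}(p)=\{n\mid z\in Mpgb_nz\text{ for some }g\in G\},
\]
which is the set $\rho(p)$ of Theorem \ref{Coding}.

Let $\mathcal{X}\subseteq\Pow(\N)$ be arbitrary. Choose infinite sets $I_A\subseteq I$, for $A\subseteq\N$, any two of which have finite intersection, and choose $\xi_A\in I_A^*$. Put $Q=\{\xi_A\mid A\in\mathcal{X}\}$. For $A\in\mathcal{X}$, the clopen set $\overline{I_A}$ meets $Q$, and hence $\overline{Q}$, only in $\xi_A$. So every point of $Q$ is isolated in $\overline{Q}$, and the sets
\[
C_1=C_2=\overline{Q},\qquad C_3=\overline{Q}\setminus Q,\qquad C_{n+3}=\overline{\{\xi_A\mid A\in\mathcal{X},\ n\in A\}}\quad(n\in\N)
\]
are closed subsets of $I^*$. They satisfy $(C_1\cap C_2)\setminus C_3=Q$. Moreover, for $A\in\mathcal{X}$ we have $\xi_A\in C_{n+3}$ if and only if $n\in A$.

Let $z$ be given by Theorem \ref{Coding} for this sequence. If $A\in\mathcal{X}$, then part (i) of that theorem shows that $p=t_{\xi_A}$ witnesses $A\in X(w,z)$. Conversely, suppose that $p\in M\setminus G$ and $\rho(p)\cap\{1,2,3\}=\{1,2\}$. By part (ii), $\rho(p)=\{n\mid\xi\in C_n\}$ for some $\xi\in I^*$. Then $\xi\in Q$, say $\xi=\xi_A$ with $A\in\mathcal{X}$, and $r(w,z,p)=A$. Thus $X(w,z)=\mathcal{X}$.
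\end{proof}

We call $S$ \textbf{computable} if it is isomorphic to a semigroup on $\N$ whose operation is computable.

\begin{corollary}\label{Consequences}
Let $S$ be an admissible semigroup.
\begin{enumerate}[(i)]
\item The set $\Th(\mathcal{N}_3)$ is computably reducible to $\Th(\beta S)$. In particular, $\Th(\beta S)$ is undecidable.
\item If $S$ is computable, then $\Th(\beta S)$ and $\Th(\mathcal{N}_3)$ are computably isomorphic. This applies to $(\beta\N,+)$, $(\beta\N,\cdot)$ and $(\beta\Z,+)$.
\item There are sentences $\varphi$ and $\psi$ in the language of semigroups, independent of $S$, for which ZFC proves the following: $\beta S\models\varphi$ if and only if the Continuum Hypothesis holds, and $\beta S\models\psi$ if and only if there is a P-point in $\N^*$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem \ref{Main}. If $S$ is computable, then the set of ultrafilters on $S$ and their product are definable in $\mathcal{N}_3$. Each of the two theories is then reducible to the other by a computable injection. By Myhill's theorem \cite{Myhill}, two sets with this property differ by a computable permutation, which proves (ii).

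For (iii), code pairs and sequences of subsets of $\N$ by subsets of $\N$. The Continuum Hypothesis is then the sentence of $\mathcal{N}_3$ saying that every subset of $\Pow(\N)$ is countable or admits a bijection onto $\Pow(\N)$. The existence of a P-point is the sentence saying that there is a nonprincipal ultrafilter in which, for every sequence of members, some member is contained in each term of the sequence up to a finite set. Let $\varphi$ and $\psi$ be the translations of these two sentences.
\end{proof}

In particular, if ZFC is consistent, then it does not decide whether $(\beta\N,+)\models\varphi$. We finish by showing that the principal ultrafilters can be discarded.

\begin{theorem}\label{Remainder}
If $S$ is $(\N,+)$ or a countably infinite abelian group, then $S^*$ interprets $\mathcal{N}_3$. Consequently, Corollary \ref{Consequences} holds for these $S$ with $S^*$ in place of $\beta S$.
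\end{theorem}

\begin{proof}
In these cases $S^*=M\setminus G$ and $G$ is central in $M$. It suffices to interpret $M$ in $S^*$. Since letters exist, we have
\begin{equation}\label{NotOnto}
S^*x\neq S^*\quad\text{for every }x\in S^*.
\end{equation}
Call a pair $(a,b)$ of elements of $S^*$ a \textbf{shift} if $y\mapsto ya$ is injective on $S^*$ and $S^*a=S^*b$. This is a definable condition, and $(a,ga)$ is a shift whenever $a$ is a letter and $g\in G$.

We claim that every shift $(a,b)$ has $b=ga$ for some $g\in G$. If not, then Lemma \ref{Comparable} gives $a\in S^*b$ or $b\in S^*a$. In the first case $a\in S^*a$, say $a=xa$ with $x\in S^*$. In the second case $b=xa$ with $x\in S^*$. Either way $S^*a=S^*xa$, and cancelling $a$ contradicts \eqref{NotOnto}.

A shift $(a,b)$ with $b=ga$ defines the map $y\mapsto gy$ on $S^*$, because $gy$ is the unique $y'\in S^*$ with $y'a=yb$. Distinct elements of $G$ give distinct maps, as one sees by evaluating them at a letter. Identifying shifts that define the same map, we obtain an interpretation of $G$ together with its action on $S^*$, and hence an interpretation of $M=G\cup S^*$.
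\end{proof}

\section{Questions and discussion}

Corollary \ref{Consequences} shows that no computable list of axioms captures the first order theory of $\beta\N$. However, our formulas have several alternations of quantifiers, whereas problems such as \eqref{OrderTwo} are existential. Our results leave the following question open.

\begin{question}
Is there an algorithm that decides whether a finite system of equations and inequations has a solution in $(\beta\N,+)$?
\end{question}

The copy of the natural numbers in Theorem \ref{Main} comes from counting letters. We have not related it to the copy of $\N$ that forms the center of $\beta\N$.

\begin{question}
Is ordinary multiplication on the center $\N$ definable in $(\beta\N,+)$? More ambitiously, is the relation $A\in p$ definable, where $p\in\beta\N$ and $A\subseteq\N$ is given by a code as in Theorem \ref{Main}?
\end{question}

Finally, countability of $S$ was used in every application of Theorem \ref{Facts}(i) and in the choice of the sets $F_i$. Admissibility was used to pass from $\beta S$ to $M$.

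\begin{question}
Does $\beta S$ interpret $\mathcal{N}_3$ for every infinite cancellative semigroup $S$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BFHK} V. Bergelson, H. Furstenberg, N. Hindman, and Y. Katznelson. An algebraic proof of van der Waerden's theorem. \emph{Enseign. Math.}, 35:209--215, 1989.

\bibitem{Grz} A. Grzegorczyk. Undecidability of some topological theories. \emph{Fund. Math.}, 38:137--152, 1951.

\bibitem{HJRT} C. W. Henson, C. G. Jockusch, L. A. Rubel, and G. Takeuti. First order topology. \emph{Dissertationes Math.}, 143, 1977.

\bibitem{HPS} N. Hindman, I. Protasov, and D. Strauss. Strongly summable ultrafilters on abelian groups. \emph{Mat. Stud.}, 10:121--132, 1998.

\bibitem{HP} N. Hindman and J. Pym. Free groups and semigroups in $\beta\N$. \emph{Semigroup Forum}, 30:177--193, 1984.

\bibitem{HS} N. Hindman and D. Strauss. \emph{Algebra in the Stone--\v{C}ech Compactification}. De Gruyter, second edition, 2012.

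\bibitem{Hodges} W. Hodges. \emph{Model Theory}. Cambridge University Press, 1993.

\bibitem{Levi} F. W. Levi. On semigroups. \emph{Bull. Calcutta Math. Soc.}, 36:141--146, 1944.

\bibitem{Myhill} J. Myhill. Creative sets. \emph{Z. Math. Logik Grundlagen Math.}, 1:97--108, 1955.

\bibitem{Quine} W. V. Quine. Concatenation as a basis for arithmetic. \emph{J. Symbolic Logic}, 11:105--114, 1946.

\bibitem{SS} D. I. Saveliev and S. Shelah. Ultrafilter extensions do not preserve elementary equivalence. \emph{Math. Log. Q.}, 65:511--516, 2019.

\bibitem{Shelah} S. Shelah. First order theory of permutation groups. \emph{Israel J. Math.}, 14:149--162, 1973.

\bibitem{Simpson} S. G. Simpson. First-order theory of the degrees of recursive unsolvability. \emph{Ann. of Math.}, 105:121--139, 1977.

\bibitem{Z1} Y. Zelenyuk. Finite groups in $\beta\N$ are trivial. \emph{Semigroup Forum}, 55:131--132, 1997.

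\bibitem{Z2} Y. Zelenyuk. Elements of order 2 in $\beta\N$. \emph{Fund. Math.}, 252:355--360, 2021.

\end{thebibliography}

\end{document}
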